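\documentclass[aps,prl,reprint,nobibnotes,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\clr}{c_{LR}}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\newcommand{\cs}{c_{\Sigma}}
\newcommand{\Tin}{T^{\mathrm{in}}}
\newcommand{\Tout}{T^{\mathrm{out}}}
\newcommand{\SM}{Supplemental Material}

\begin{document}

\title{Entanglement Across A Conformal Interface Exceeds\\ Weak Energy Transmission By A Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the inequality $\clr\le\ceff$ between the energy transmission coefficient and the effective central charge of a conformal interface in two dimensions. For compact unitary theories with central charges $c_L$ and $c_R$, we prove $\ceff\ge\clr\max\{1,\gamma\Delta(c_L+c_R)^{-1}\log(1/\clr)\}$, where $\Delta$ is the gap in the spectrum of interface operators and $\gamma>0$ is an absolute constant. At fixed gap and central charges, $\ceff/\clr$ must therefore diverge at weak transmission, and the Ising defect shows that the logarithmic rate is the best possible. For weak links generated by exactly marginal operators we also find the optimal coefficient of $\clr\log(1/\clr)$, which is $3/\pi^2$. The proof treats the energy exchanged through the interface as a random signal recorded on both sides, and bounds its fourth cumulant with a quantum energy inequality.
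\end{abstract}

\maketitle

\section{Introduction}

This Letter determines how little entanglement a conformal interface can carry when it transmits little energy. The two properties are measured by the effective central charge $\ceff$ \cite{Sakai,Eisler,Brehm} and by the transmission coefficient $\clr$ \cite{Quella,Meineri}. Karch, Kusuki, Ooguri, Sun and Wang showed that $\ceff\le\min(c_L,c_R)$ \cite{Karch23} and conjectured that $\clr\le\ceff$ \cite{Karch24}. Gramaglia, Karch, Ooguri and Wang recently proved the conjecture from strong subadditivity \cite{GKOW}. A refinement that involves the capacity of entanglement \cite{Kusuki} holds for a class of holographic interfaces, but it fails for free fermions \cite{Basu}.

Solvable models lie far above the linear bound at weak transmission. For the critical Ising chain with one weak bond \cite{Igloi,Eisler,Brehm},
\begin{equation}
 \ceff=\frac{3}{\pi^2}\,\clr\Big[\log\frac{1}{2\clr}+3+o(1)\Big]
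 \label{eq:ising}
\end{equation}
as $\clr\to0$, and for the free boson $\ceff$ is of order $\sqrt{\clr}$ \cite{Sakai}.

Here we show that the logarithm in \eqref{eq:ising} cannot be avoided. Let $\Delta$ be the lowest dimension of an interface operator other than the identity, and write $c=\min(c_L,c_R)$ and $\cs=c_L+c_R$. We prove that there are absolute constants $\gamma,K_0>0$ such that
\begin{equation}
 \ceff\ge\gamma\,\frac{\Delta}{c}\,\clr\log\frac1{\clr}
 \label{eq:log-bound}
\end{equation}
whenever
\begin{equation}
 0<\clr\le\Big(\frac{\Delta}{K_0\,\cs}\Big)^{15}.
 \label{eq:range}
\end{equation}
The interface need not belong to a perturbative family. For larger $\clr$ we have $(\Delta/\cs)\log(1/\clr)\le15K_0/e$, and the linear bound takes over. After decreasing $\gamma$, we thus obtain for every $\clr>0$
\begin{equation}
 \ceff\ \ge\ \clr\,\max\Big\{1,\ \frac{\gamma\,\Delta}{c_L+c_R}\log\frac1{\clr}\Big\}.
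 \label{eq:main}
\end{equation}
The weak Ising bond has $\Delta\to1/2$ \cite{Oshikawa}, so \eqref{eq:ising} shows that no faster growing function can replace the logarithm. For weak links, namely exactly marginal deformations of a factorized interface, we further prove
\begin{equation}
 \liminf_{\clr\to0}\ \frac{\ceff}{\clr\log(1/\clr)}\ \ge\ \frac{3}{\pi^2}.
 \label{eq:sharp}
\end{equation}
The Ising defect attains this value.

To fix conventions, we put the interface at $x=0$ and label the sides so that $c=c_R$. On the side $\alpha=L,R$, the energy density at the distance $r=|x|$ is $[\Tin_\alpha(t+r)+\Tout_\alpha(t-r)]/2\pi$. The incoming and outgoing fields are chiral stress tensors of central charge $c_\alpha$. Energy conservation and the definition of $\clr$ read
\begin{align}
 &\Tin_L+\Tin_R=\Tout_L+\Tout_R=:T_\Sigma,\nonumber\\
 &\langle\Tin_L(t)\,\Tout_R(t')\rangle=\frac{\clr}{2(t-t')^4}.
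 \label{eq:gluing}
\end{align}
We define $\ceff$ as in \cite{Karch23,GKOW}, through the vacuum entropy of an interval $[-a,b]$ with cutoff $\epsilon$ and $u=\frac12\log(b/a)$,
\begin{align}
 &S(a,b)=\frac{c_L}{6}\log\frac{2a}{\epsilon}+\frac{c_R}{6}\log\frac{2b}{\epsilon}+F(u),\nonumber\\
 &F(u)=\tfrac13\,\ceff\,u+o(u)\qquad(u\to\infty).
 \label{eq:entropy}
\end{align}

As in \cite{GKOW}, we take the theory with the interface to be reflection positive, with a discrete defect spectrum, a single vacuum and $\Delta>0$. We also assume, as usual for compact theories, that separated regions have finite mutual information. Assumption~(A) of \cite{GKOW}, on interchanging endpoint derivatives with the removal of the regulator, is not needed for \eqref{eq:log-bound} or \eqref{eq:sharp}. It enters \eqref{eq:main} only through the linear bound.

We will often use $\Delta\le2$, which holds because $T_\Sigma$ is an interface operator, and the unitarity bound $c\ge1/2$. The letter $K$ denotes positive absolute constants that may change from line to line.

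\section{Shared fluctuations imply the logarithmic bound}

Fluctuations of a conserved charge are known to bound entanglement from below \cite{KRS}, and for free fermions their cumulants determine it \cite{KL,Song}. We apply this idea to the dilatation charge, which every conformal interface conserves. Its part on the side $\alpha$ at $t=0$, restricted to a range of scales by a real test function $g$, is
\begin{equation}
 D_\alpha[g]=\int_0^\infty\!\frac{\dd r}{2\pi}\,r\,g(\log r)\big[\Tin_\alpha(r)-\Tout_\alpha(-r)\big].
 \label{eq:D}
\end{equation}
The operators $D_L$ and $D_R$ commute, so in the vacuum they are two classical random variables of mean zero. Fourier transforming the two-point functions in $s=\log r$ gives
\begin{align}
 \langle D_R[g]^2\rangle=\int\frac{\dd k}{2\pi}\,&|\hat g(k)|^2\,\frac{k(1+k^2)}{24\pi\sinh\pi k}\nonumber\\
 &\times\big[\clr+c\,(\cosh\pi k-1)\big].
 \label{eq:variance}
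\end{align}
By \eqref{eq:gluing}, the sum $D_L+D_R$ involves only the single field $T_\Sigma$. Its variance is \eqref{eq:variance} with $c\to\cs$ and $\clr\to0$.

We now let $g$ vary slowly. Fix a smooth function $\phi$ supported in $[-1,1]$ with $\int\phi=1$, and a smooth function $\psi$ that is positive on $(0,1)$ and zero elsewhere. For $\ell\ge1$, let $D_\alpha$ be \eqref{eq:D} with $g=\phi*\psi(\cdot/\ell)$. It lives in a block of logarithmic length $\ell+2$, and
\begin{equation}
 \langle(D_L+D_R)^2\rangle\le\frac{\cs}{48}\int\!\dd s\,(g'^2+g''^2)\le\frac{K\cs}{\ell}.
 \label{eq:noise}
\end{equation}
For a long block, the two sides therefore record nearly opposite values. In Sec.~\ref{sm:gap} of the \SM\ we show that the cumulants with $n=2,4$ obey
\begin{equation}
 \Big|\langle D_R^n\rangle_{\rm c}-\kappa_n\,\ell\int\psi^n\Big|\le\frac{K\,c^{n/2}}{\Delta^{n+1}\,\ell},
 \label{eq:cumulants}
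\end{equation}
with $\kappa_n$ independent of $\ell$. In the logarithmic time $s$ the vacuum is thermal, and the $\kappa_n$ can be read as equilibrium cumulants of energy transfer in the sense of \cite{BD}. The two facts that we need are
\begin{equation}
 \kappa_2=\frac{\clr}{24\pi^2},\qquad |\kappa_4|\le K\,\frac{c}{\Delta}\,\clr .
 \label{eq:key}
\end{equation}
The first follows from \eqref{eq:variance} at $k=0$. The second is derived in the next section.

Let us see how correlated records bound $\ceff$. Take a yes--no measurement in a block on the right, and another in its mirror image on the left. Suppose that the first says yes with probability $q$, and that the two disagree with probability $\varepsilon$. We repeat them in $J$ dilated blocks, separated by logarithmic distances $d$, and call the records $M=(M_1,\dots,M_J)$ and $M'$, ordered outward. Fano's inequality gives $H(M|M')\le JH_2(\varepsilon)$, where $H_2$ is the binary entropy. The gap makes different blocks nearly independent, with $I(M_j\!:\!M_{<j})\le e^{-2\Delta d}$ as shown in Sec.~\ref{sm:gap}. Hence
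\[
 I(M\!:\!M')\ge J\big[H_2(q)-H_2(\varepsilon)-e^{-2\Delta d}\big].
\]
In Sec.~\ref{sm:records} we deduce from \eqref{eq:entropy} that this mutual information grows by at most $\ceff/6$ per unit of logarithmic length. Letting $J\to\infty$, we find
\begin{equation}
 \frac{\ceff}{6}\,(\ell+2+d)\ \ge\ H_2(q)-H_2(\varepsilon)-e^{-2\Delta d}.
 \label{eq:block}
\end{equation}

To prove \eqref{eq:log-bound}, we choose $\ell=d=\clr^{-4/5}$. In the range \eqref{eq:range} we have $\clr\ell^2\ge(K_0\cs/\Delta)^9$. For large $K_0$, the error in \eqref{eq:cumulants} is then less than half of the main term for $n=2$, and less than $c\,\clr\ell/\Delta$ for $n=4$. With $\sigma^2=\langle D_R^2\rangle$ and $\clr\ell\le1$, \eqref{eq:key} gives
\[
 \frac{\clr\ell}{K}\le\sigma^2\le K\clr\ell,\qquad
 \langle D_R^4\rangle\le K\frac{c}{\Delta}\,\clr\ell .
\]
The Paley--Zygmund inequality states that $\Prob(|D_R|>\sigma/2)\ge9\sigma^4/(16\langle D_R^4\rangle)$. Reversing the sign of $g$ if necessary, we conclude that
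\begin{equation}
 \Prob(D_R>\sigma/2)\ge q_0:=\frac{\Delta}{K_1c}\,\clr^{1/5}.
 \label{eq:q0}
\end{equation}
We take the absolute constant $K_1\ge68$, so that $q_0\le\clr^{1/5}/17$.

For the two measurements, we ask whether $D_R>\eta$ and whether $-D_L>\eta$, with a threshold $\eta\in[\sigma/4,\sigma/2]$. Then $q\ge q_0$, while Cantelli's inequality gives $q\le16/17$. Thus $H_2(q)\ge q_0\log(1/q_0)$. The answers disagree only when $\eta$ lies between $D_R$ and $-D_L$, so $\int\varepsilon\,\dd\eta\le\langle|D_L+D_R|\rangle$. By \eqref{eq:noise}, some threshold has
\[
 \varepsilon\le\frac4\sigma\sqrt{K\cs/\ell}\le K\cs^{1/2}\,\clr^{3/10}.
\]
Using \eqref{eq:range} again, and $e^{-x}\le1/x$, we get
\[
 \varepsilon/q_0\le KK_0^{-3/2},\qquad e^{-2\Delta d}/q_0\le KK_0^{-9}.
\]
Since $H_2(x)\le x\log(e/x)$, for large $K_0$ the two negative terms in \eqref{eq:block} remove at most half of $q_0\log(1/q_0)$. Therefore
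\[
 \ceff\ge\frac{3q_0}{4\ell}\log\frac1{q_0}\ge\frac{3\Delta}{20K_1c}\,\clr\log\frac1{\clr},
\]
which is \eqref{eq:log-bound}.

\section{Fourth cumulant of the energy transfer}

We turn to the second statement in \eqref{eq:key}. The stress tensor four-point function is not fixed by the central charges, and our task is to bound its unknown part linearly in $\clr$.

Write $T=\Tin_R$ and $\bar T=\Tout_R$. By \eqref{eq:gluing}, $\langle\bar TT\rangle=\mathcal R\langle TT\rangle$ with the reflection coefficient $\mathcal R=1-\clr/c$, and $|\mathcal R|\le1$ by positivity. We decompose
\begin{equation}
 \bar T=\mathcal R\,T+V,\qquad\langle V(t)V(t')\rangle=\frac{N}{(t-t')^4},
 \label{eq:V}
\end{equation}
where $N=\frac c2(1-\mathcal R^2)\le\clr$. The Virasoro vacuum module generated by $T$ has just one quasi-primary of dimension two. Hence $V(t)|0\rangle$ is orthogonal to this whole module, which is the observation behind the universality of energy transmission \cite{Meineri}. The same holds with $T$ and $\bar T$ exchanged.

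Consider the connected correlator of $j$ factors $t^2T(t)/2\pi$ at $t>0$ and $4-j$ factors $t^2\bar T(t)/2\pi$ at $t<0$. Let $X_j$ be its integral over three of the four variables $s_i=\log|t_i|$. The two kinds of factors commute, so
\[
 \kappa_4=X_0-4X_1+6X_2-4X_3+X_4 .
\]
If $\bar T$ were equal to $T$, the $X_j$ would differ only by contour shifts $s_i\to s_i+i\pi$. All of them would equal the fourth cumulant of the chiral thermal energy per unit length,
\[
 X_*=\partial_\beta^4\,\frac{\pi c}{12\beta}\Big|_{\beta=2\pi}=\frac{c}{16\pi^4}.
\]
In general $X_0=X_4=X_*$, and orthogonality gives $X_1=X_3=\mathcal RX_*$. For $X_2$ we order the operators as $\langle\bar TTT\bar T\rangle$ and use \eqref{eq:V} at both ends. This gives $X_2=\mathcal R^2X_*+X_V$, where $X_V$ is the corresponding integral of $\langle VTTV\rangle-\langle VV\rangle\langle TT\rangle$. Altogether,
\begin{equation}
 \kappa_4=\frac{(1-3\mathcal R)\,\clr}{8\pi^4}+6X_V .
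 \label{eq:kappa4}
\end{equation}

For $t_1,t_2>0>t_3,t_4$, conformal symmetry implies
\begin{align}
 &\langle V(t_3)T(t_1)T(t_2)V(t_4)\rangle=\frac{f(w)}{(t_{13}t_{14}t_{23}t_{24})^2},\nonumber\\
 &e^{w}=\frac{t_{13}t_{24}}{t_{14}t_{23}}=\frac{C_{13}C_{24}}{C_{14}C_{23}},
 \label{eq:f}
\end{align}
where $C(s)=2\cosh(s/2)$ and $C_{ij}=C(s_i-s_j)$. In Sec.~\ref{sm:fourpt} we show that
\begin{equation}
 f(w)=\frac{Nc/2}{(2\sinh\frac w2)^4}+\frac{2\mathcal R\,\clr}{(2\sinh\frac w2)^2}+f_0(w),
 \label{eq:poles}
\end{equation}
and that for all real $w$
\begin{equation}
 |f_0(w)|\le K\,c\,\clr\,e^{(2-\Delta)|w|}.
 \label{eq:f0}
\end{equation}
The reason is that the state $|V\rangle$ has squared norm $N$ and conformal energy two. The quantum energy inequality \cite{FH} limits how strongly $T$ can act on such a state.

The first term of \eqref{eq:poles} is the disconnected part. In the second term, the integrand is a fixed function that decays exponentially in all the $s_{ij}$, with its poles defined by the $i0$ prescription. It contributes at most $K\clr$ to $|X_V|$. For the third term and $w>0$, we use $\Delta\le2$ to write
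\[
 \frac{e^{(2-\Delta)w}}{(C_{13}C_{14}C_{23}C_{24})^2}
 \le\frac{1}{C_{13}^{\Delta}\,C_{14}^2\,C_{23}^2}.
\]
The variables $s_{13},s_{14},s_{23}$ are independent, with $\int C^{-2}=1$ and $\int C^{-\Delta}\le4/\Delta$. The region $w<0$ is treated in the same way. Hence $|X_V|\le Kc\,\clr/\Delta$, and \eqref{eq:kappa4} yields \eqref{eq:key}.

\section{The optimal coefficient for weak links}

We next deform a factorized interface by $\lambda\int O$, where $O$ is exactly marginal and couples the two sides. Up to terms that act on one side only, we can write
\begin{equation}
 O=\sum_i\sqrt{p_i}\;O_L^i\,O_R^i,\qquad\sum_ip_i=1,
 \label{eq:O}
\end{equation}
with orthonormal boundary primaries of dimensions $h_i$ and $1-h_i$, where $0<h_i<1$. We assume that the gap stays bounded below for small real $\lambda$. We also assume that stress tensor correlators are analytic near $\lambda=0$ as tempered distributions, with Taylor coefficients given by conformal perturbation theory.

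In Sec.~\ref{sm:weak} we compute all the cumulants,
\begin{align}
 &\kappa_n=\lambda^2\int k^n\,\nu(\dd k)+O(\lambda^3),\nonumber\\
 &\int\! e^{ik\theta}\nu(\dd k)=\sum_ip_i\!\int\!\frac{\dd s}{C(s)^{2h_i}\,C(s+\theta)^{2-2h_i}}.
 \label{eq:nu}
\end{align}
Here $\nu$ is a probability measure. These are the cumulants of a Poisson process, whose jumps occur at the rate $\lambda^2$ and have sizes distributed according to $\nu$. Knowing all of them allows us to use much shorter blocks and to detect almost every jump. We show there that \eqref{eq:block} then gives
\begin{equation}
 \ceff\ge\big(6-o(1)\big)\,\lambda^2\log\lambda^{-2}.
 \label{eq:weak}
\end{equation}
On the other hand, \eqref{eq:nu} gives $\int k^2\nu(\dd k)=\frac13\sum_ip_ih_i(1-h_i)$. By \eqref{eq:key},
\begin{equation}
 \clr=8\pi^2\lambda^2\sum_ip_i\,h_i(1-h_i)+O(\lambda^3).
 \label{eq:clr-weak}
\end{equation}
Since $h_i(1-h_i)\le1/4$, \eqref{eq:weak} and \eqref{eq:clr-weak} prove \eqref{eq:sharp}. Equality requires $h_i=1/2$ for all $i$, which is the dimension of the boundary spins joined by a weak Ising bond.

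\section{Discussion}

We have shown that, when the gap is bounded below and the central charges are bounded above, $\ceff$ is at least of order $\clr\log(1/\clr)$ at weak transmission. The mechanism differs from the convexity argument of \cite{GKOW}. A small $\clr$ means that the energy exchanged per unit of logarithmic time has a small variance. The bound on $\kappa_4$ prevents this variance from coming from very rare and very large exchanges, so exchanges occur at a rate at least of order $\Delta\,\clr/c$. Both sides learn at which scales they occur, and the gap makes these scales unpredictable. Each exchange thus supplies shared information of order $\log(1/\clr)$.

Both a small $\clr$ and a gap are needed. An interface that transmits one tensor factor and reflects the others has $\ceff=\clr$ equal to the central charge of that factor \cite{GKOW}, so the linear bound cannot be improved there. If degenerate vacua are allowed, one can mix a transparent sector of weight $q$ with a factorized sector of weight $1-q$. Then $\ceff=\clr=qc$ for arbitrarily small $q$, and $\Delta=0$.

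We can also read \eqref{eq:main} as an upper bound on the gap. If a sequence of interfaces with bounded central charges has $\clr\to0$ and bounded $\ceff/\clr$, then $\Delta=O(1/\log(1/\clr))$. Such interfaces must carry strongly relevant operators.

We have not optimized $\gamma$, and the value produced by our estimates is small. Outside the class of weak links, \eqref{eq:main} therefore improves on the linear bound only for very small $\clr$. We do not know whether the factor $\Delta/c$ in \eqref{eq:log-bound} is optimal, or whether \eqref{eq:sharp} extends to all sequences of interfaces with a uniform gap.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\Alph{section}}
\renewcommand*{\theHequation}{supp.\arabic{equation}}

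Here we supply the steps deferred in the main text. Section~\ref{sm:gap} uses the gap to decorrelate distant scales and proves \eqref{eq:cumulants}. Section~\ref{sm:records} bounds the information shared by two measurement records in terms of $\ceff$. Section~\ref{sm:fourpt} proves \eqref{eq:poles} and \eqref{eq:f0}, and Sec.~\ref{sm:weak} proves \eqref{eq:nu} and \eqref{eq:weak}. Throughout, $L_0$ is the conformal Hamiltonian whose eigenvalues are the dimensions of interface operators.

\section{Consequences of the gap}
\label{sm:gap}

Let $X$ and $Y$ be operators at $t=0$, localized in $|x|\le r_1$ and in $|x|\ge r_2>r_1$ respectively. We claim that
\begin{equation}
 |\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le\Big(\frac{r_1}{r_2}\Big)^{\Delta}\|X\|_2\,\|Y\|_2,
 \qquad\|X\|_2^2:=\tfrac12\langle X^\dagger X+XX^\dagger\rangle .
 \label{eq:cluster}
\end{equation}
This is a version of the conformal cluster theorem \cite{FJ}. The path integral over the disk $|z|<r_1$, with $X$ inserted on its diameter, prepares a state $|X\rangle$ of radial quantization. The region $|z|>r_2$ likewise prepares $\langle Y|$, and $\langle XY\rangle=\langle Y|(r_1/r_2)^{L_0}|X\rangle$. The vacuum contributes $\langle X\rangle\langle Y\rangle$, and $L_0\ge\Delta$ on its complement.

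It remains to bound the norms of the two states. The map $z\mapsto\log[(r_1+z)/(r_1-z)]$ sends the disk to a strip of width $\pi$, which the interface crosses at a right angle. Translation across the strip is generated by the modular Hamiltonian of the symmetric interval $[-r_1,r_1]$. If $\rho$ is the density matrix of this interval, gluing the disk to its reflection therefore gives
\[
 \langle X|X\rangle=\Tr\big(\rho^{1/2}X^\dagger\rho^{1/2}X\big)\le\|X\|_2^2 ,
\]
where we used $\sqrt{\rho_i\rho_j}\le(\rho_i+\rho_j)/2$ for the eigenvalues. An inversion gives the same bound for $Y$, and \eqref{eq:cluster} follows. No regulator is needed here. In operator language, $|X\rangle$ is the modular operator to the power $1/4$ acting on $X|0\rangle$, and the propagation formula is the $SL(2,\mathbb R)$ identity of \cite{BDL}.

\paragraph{Independence of the blocks.}
Let $Q=\Prob(M_j=1|M_{<j})$. It is a function of the commuting projectors of the inner blocks, and it has mean $q$. Applying \eqref{eq:cluster} to $X=Q-q$ and $Y=M_j-q$, we find
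\[
 \operatorname{Var}Q=\operatorname{Cov}(Q,M_j)\le e^{-\Delta d}\sqrt{q(1-q)\operatorname{Var}Q}\,.
\]
Relative entropy is at most the $\chi^2$ divergence, so $I(M_j\!:\!M_{<j})\le\operatorname{Var}Q/[q(1-q)]\le e^{-2\Delta d}$.

\paragraph{Cumulants.}
Define $\jmath(s)=D_R[\phi(\cdot-s)]$, so that $D_R=\int\dd s\,\psi(s/\ell)\,\jmath(s)$. Dilatations translate $s$. The incoming and outgoing parts of $\jmath$ commute, since they have opposite chiralities and lie away from the interface.

The connected $n$-point function of one chiral stress tensor is $c$ times a fixed sum of cyclic products $(t_{i_1i_2}t_{i_2i_3}\cdots t_{i_ni_1})^{-2}$. In the variables $s$, each factor becomes $[2\sinh(s_{ij}/2)]^{-2}$. A correlator of $n$ incoming parts, or of $n$ outgoing parts, is therefore at most $K_nc^{n/2}$ in absolute value, uniformly in the positions. Here $K_n$ depends only on $n$. A mixed product can be written as $X^{\rm in}Y^{\rm out}$, and the Cauchy--Schwarz inequality extends the bound to all correlators of $\jmath$.

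Let $W_n(s_1,\dots,s_n)$ be the connected part of $\langle\jmath(s_1)\cdots\jmath(s_n)\rangle$, and let $\bar s=\max_{i,j}|s_i-s_j|$. The points split into two groups separated by at least $\bar s/(n-1)$. When this distance exceeds $2$, the groups commute, and by \eqref{eq:cluster} every moment factorizes between them up to an exponentially small error. Exactly factorized moments would give $W_n=0$. Hence
\begin{equation}
 |W_n|\le K_n\,c^{n/2}\,e^{-\Delta\bar s/(n-1)}.
 \label{eq:Wn}
\end{equation}
We define $\kappa_n=\int\dd^{n-1}y\,W_n(0,y_2,\dots,y_n)$. By translation invariance,
\begin{equation}
 \langle D_R^n\rangle_{\rm c}=\ell\int\dd^{n-1}y\;W_n(0,y)\,\Psi(y/\ell),\qquad
 \Psi(v)=\int\dd s\,\psi(s)\prod_{i=2}^n\psi(s+v_i).
 \label{eq:Psi}
\end{equation}
The gradient of $\Psi$ vanishes at $v=0$, because $\psi^{n-1}\psi'$ is a total derivative. Thus $|\Psi(v)-\int\psi^n|\le K_n|v|^2$. Integrating this against \eqref{eq:Wn} gives \eqref{eq:cumulants}.

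\section{Measurement records and the effective central charge}
\label{sm:records}

Let $M$ and $M'$ be the outcomes of projective measurements with finitely many values, localized in $[1,e^\Lambda]$ and $[-e^\Lambda,-1]$. We show that
\begin{equation}
 I(M\!:\!M')\le\frac{\ceff}{6}\,\Lambda+o(\Lambda).
 \label{eq:records}
\end{equation}
To cancel the cutoff in \eqref{eq:entropy}, we use a mutual information with buffer regions, as in \cite{CHMY}. Set $a=1/4$ and $b=2e^\Lambda$, and divide the line into
\[
 A=[-a,b],\qquad E_1=[-2a,-a],\qquad E_2=[b,2b],\qquad B=\mathbb R\setminus[-2a,2b].
\]
Write $E=E_1\cup E_2$. The record $M$ is obtained inside $A$, and $M'$ inside $B$. We work with the regulator in place and remove it at fixed $\Lambda$.

For each outcome of $M$ the state is pure, so positivity of its mutual information between $A$ and $B$ reads $S(BE)+S(B)-S(E)\ge0$. Averaging over outcomes gives $S(BE|M)+S(B|M)-S(E|M)\ge0$. The measurement does not change the average state on $BE$. Subtracting the last inequality from the vacuum identity $I(A\!:\!B)=S(BE)+S(B)-S(E)$, we find
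\begin{equation}
 I(A\!:\!B)\ge I(BE\!:\!M)+I(B\!:\!M)-I(E\!:\!M)\ge2I(M\!:\!M')-I(E\!:\!M).
 \label{eq:twoI}
\end{equation}

Let $I_0<\infty$ be the mutual information between $|x|\le r$ and $|x|\ge2r$, which does not depend on $r$. By monotonicity and the chain rule,
\[
 I(E_1\!:\!E_2)\le I_0,\qquad I(E\!:\!M)\le I(E_1\!:\!M)+I(E_2\!:\!ME_1)\le2I_0 .
\]
Scale covariance fixes $S(E_1)=\frac{c_L}3\log(a/\epsilon)$ and $S(E_2)=\frac{c_R}3\log(b/\epsilon)$, up to constants independent of $\Lambda$. With \eqref{eq:entropy}, this gives
\[
 I(A\!:\!B)=S(a,b)+S(2a,2b)-S(E_1)-S(E_2)+I(E_1\!:\!E_2)=2F(u)+O(1),
\]
where $u=\frac12(\Lambda+\log8)$. Inserting this in \eqref{eq:twoI} yields $I(M\!:\!M')\le F(u)+O(1)$, which is \eqref{eq:records}.

\section{The four-point function}
\label{sm:fourpt}

The correlator \eqref{eq:f} is holomorphic and scale covariant, so we can rotate its four points together onto the Euclidean interface without changing $f$. A conformal map that preserves the interface then sends the two operators $V$ to $0$ and $\infty$. In radial quantization,
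\[
 f(w)=z_1^2z_2^2\,\langle V|T(z_1)T(z_2)|V\rangle,\qquad e^w=z_2/z_1,\qquad L_0|V\rangle=2|V\rangle,\qquad\langle V|V\rangle=N .
\]
The points $z_1,z_2$ can lie anywhere in the half-plane of $\mathrm{CFT}_R$. Hence $f$ is even and meromorphic in $|\operatorname{Im}w|<\pi$, with its only pole at $w=0$.

The $TT$ operator product fixes this pole in terms of $N$ and the three-point coefficient $\langle V|T|V\rangle$. The orthogonality stated below \eqref{eq:V} gives
\[
 \langle V|T|V\rangle=\langle\bar T|T|\bar T\rangle-\mathcal R^2\langle T|T|T\rangle=(\mathcal R-\mathcal R^2)\,c=\mathcal R\,\clr .
\]
This proves \eqref{eq:poles}, with $f_0$ even and holomorphic in the strip. Inserting eigenstates of $L_0$, we also have
\begin{equation}
 f(w)=\sum_{E\ge\Delta}a_E\,e^{-(E-2)w}\quad(\operatorname{Re}w>0),\qquad
 a_E=\sum_{m:\,E_m=E}|\langle m|T|V\rangle|^2 .
 \label{eq:spectral}
\end{equation}
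The vacuum is absent from the sum because $\langle TV\rangle=0$.

\paragraph{An energy bound.}
We need a linear energy bound for $T$, like the one known without an interface \cite{BSM}. In the presence of the interface, $T$ need not have integer modes, so we use a local argument. Fewster and Hollands \cite{FH} proved that a unitary chiral stress tensor of central charge $c$ obeys
\begin{equation}
 \int\frac{\dd t}{2\pi}\,G(t)\,T(t)\ge-\frac{c}{12\pi}\int\dd t\,\big(\partial_t\sqrt G\big)^2
 \label{eq:QEI}
\end{equation}
for every nonnegative test function $G$. This applies to $\Tin_L$ and $\Tin_R$, since on any bounded range of $t$ they can be measured in a region away from the interface. It extends to functions $G$ that equal $1$ outside a bounded interval. Indeed, cutting $G$ off smoothly at $|t|\sim t_0$ changes the right-hand side by $O(1/t_0)$, while matrix elements of $T(t)$ between eigenstates of $L_0$ fall off as $t^{-4}$.

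Fix a nonzero even smooth function $0\le\xi\le1$ supported in $|t|\le1/2$. For $n\ge2$, set $T_n=\int\dd t\,\xi(nt)T(t)$. We apply \eqref{eq:QEI} to $T=\Tin_R$ with $G=1\mp\xi(nt)/\sqrt{8c}\ge1/2$, and to $\Tin_L$ with $G=1$. The constant parts add up to the Hamiltonian $H=\int\dd t\,T_\Sigma/2\pi$, and the right-hand sides add up to at least $-Kn$. Moreover $H\le2L_0$, because $2L_0-H$ is the positive generator of special conformal transformations. Therefore
\begin{equation}
 \pm T_n\le K\sqrt c\,(L_0+n),\qquad\text{that is,}\qquad
 \big\|(L_0+n)^{-1/2}\,T_n\,(L_0+n)^{-1/2}\big\|\le K\sqrt c .
 \label{eq:energy-bound}
\end{equation}

The operator $L_0$ translates the coordinate $\vartheta=2\arctan t$. Since $T$ has dimension two,
\[
 |\langle m|T_n|V\rangle|=|\langle m|T|V\rangle|\;\Big|\int\dd\vartheta\,\frac{\dd\vartheta}{\dd t}\,\xi(nt)\cos\big[(E_m-2)\vartheta\big]\Big| .
\]
On the support of the integrand $|\vartheta|\le1/n$. For $E_m\le n$ the cosine thus exceeds $1/2$, and the integral is at least $1/(Kn)$. Applying \eqref{eq:energy-bound} to $|V\rangle$, we obtain
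\begin{equation}
 \sum_{E\le n}a_E\le K\,c\,N\,n^4\le K\,c\,\clr\,n^4 .
 \label{eq:growth}
\end{equation}

\paragraph{Proof of \eqref{eq:f0}.}
Let $x=|\operatorname{Re}w|$. From \eqref{eq:spectral}, \eqref{eq:growth} and the evenness of $f$,
\[
 |f(w)|\le Kc\,\clr\,x^{-4}\quad(0<x\le1),\qquad
 |f(w)|\le Kc\,\clr\,e^{(2-\Delta)x}\quad(x\ge\tfrac12).
\]
The two pole terms in \eqref{eq:poles} are at most $Kc\,\clr$, both for real $|w|\ge1/2$ and on the circle $|w|=1$. The second estimate therefore gives \eqref{eq:f0} for $|w|\ge1/2$. On the circle we have $|1+w^2|=2x$, so the first estimate gives $|(1+w^2)^4f_0(w)|\le Kc\,\clr$ there. The maximum principle extends this to the unit disk, which proves \eqref{eq:f0} for $|w|\le1/2$.

\paragraph{A check.}
For the weak Ising bond, $V$ is proportional to $\chi_L\partial\chi_R-\partial\chi_L\chi_R$ in terms of the incoming Majorana fermions. To leading order, $\mathcal R=1$ and $f_0=\clr(\frac54+\cosh w)$. The integrals of $(2\sinh\frac w2)^{-2}$, $1$ and $\cosh w$ against $(C_{13}C_{14}C_{23}C_{24})^{-2}$ are $\frac16+\frac{\pi^2}{45}$, $\frac13-\frac{\pi^2}{45}$ and $\frac{\pi^2}{45}-\frac1{12}$. Then \eqref{eq:kappa4} gives $\kappa_4=7\clr/(480\pi^2)$. This agrees with \eqref{eq:nu} and \eqref{eq:clr-weak} at $h_i=1/2$, where $\nu(\dd k)=\frac\pi2\cosh^{-2}(\pi k)\,\dd k$ has the fourth moment $7/240$.

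\section{Weak links}
\label{sm:weak}

In this section, constants may depend on $n$ and on the family of interfaces, but not on $\lambda$ or $\ell$.

\paragraph{Uniform expansion.}
By assumption, $W_n$ is analytic in a disk around $\lambda=0$, and temperedness bounds it there by $Ke^{K\bar s}$. On the real diameter, \eqref{eq:Wn} bounds it by $Ke^{-a\bar s}$ for some $a>0$. The two-constants theorem, applied in each half of the disk, then bounds it by $Ke^{-a\bar s/2}$ on a smaller disk. Cauchy's estimates give
\begin{equation}
 W_n=W_n^{(0)}+\lambda W_n^{(1)}+\lambda^2W_n^{(2)}+O\big(|\lambda|^3e^{-a\bar s/2}\big),
 \label{eq:expansion}
\end{equation}
with exponentially decaying coefficients.

\paragraph{Zeroth order.}
At $\lambda=0$ we have $\Tout_R=\Tin_R$. The charge $\mathcal D=\int\dd s\,\jmath(s)$ then generates dilatations of the right side and annihilates the vacuum. Let $w_n(k_1,\dots,k_n)$ be the Fourier transform of $W_n^{(0)}$, which is a smooth bounded function on the hyperplane $\sum_ik_i=0$. We claim that $w_n=O(|k|^n)$.

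For $n=2$ this follows from \eqref{eq:variance}. For $n\ge3$, setting $k_i=0$ inserts $\mathcal D$ in the $i$-th position. Commuting it to the vacuum gives $w_n|_{k_i=0}=\pm(k_1+\dots+k_{i-1})\,w_{n-1}$, which is $O(|k|^n)$ by induction. The Taylor polynomial of $w_n$ of degree $n-1$ thus vanishes on $n$ distinct hyperplanes, so it is zero. This proves the claim.

The Fourier transform of $\psi(s/\ell)$ is $\ell\hat\psi(\ell k)$, which decays rapidly for $|k|\gg1/\ell$. Hence
\begin{equation}
 \langle D_R^n\rangle^{(0)}_{\rm c}=O(\ell^{1-n}),\qquad
 \langle D_R^n\rangle^{(0)}=O(\ell^{-n/2}),\qquad
 \langle(D_L+D_R)^n\rangle=O(\ell^{-n/2}).
 \label{eq:zeroth}
\end{equation}
The last estimate holds for every $\lambda$, because $D_L+D_R$ is the same observable built from the single chiral field $T_\Sigma$.

\paragraph{First and second orders.}
A single primary other than the identity has vanishing correlators with stress tensors. Thus $W_n^{(1)}=0$, and counterterms do not contribute to $W_n^{(2)}$. At second order we integrate
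\[
 \frac12\sum_ip_i\,\langle O_L^iO_L^i\rangle\,\big\langle(O_R^iO_R^i)\,\jmath(s_1)\cdots\jmath(s_n)\big\rangle_{\rm c}
\]
over the two positions on the Euclidean interface. The integrand is regular when these positions meet, since the identity drops out of the connected correlator.

To obtain $\kappa_n$, we use translation invariance in $s$ to fix one $O$ and integrate over all the $s_i$. Each $\jmath$ then becomes $\mathcal D$. These insertions are generated by $e^{i\theta\mathcal D}$, which shifts by $\theta$ the operators $O_R^i$ on the lower half of the interface relative to those on the upper half. Two operators on the same half are unaffected. For two operators of dimension $h$ on opposite halves, the two-point function in the coordinate $s$ is $C(s)^{-2h}$. Therefore, to order $\lambda^2$ and at each order in $\theta$,
\begin{equation}
 \sum_{n\ge1}\kappa_n\frac{(i\theta)^n}{n!}
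 =\lambda^2\sum_ip_i\int\dd s\;C(s)^{-2h_i}\Big[C(s+\theta)^{-2(1-h_i)}-C(s)^{-2(1-h_i)}\Big].
 \label{eq:generating}
\end{equation}
This is \eqref{eq:nu}. Terms of $O$ that act on one side have $h_i=0$ or $1$, and their contribution to \eqref{eq:generating} vanishes. The Fourier transform of $C^{-2h}$ is $|\Gamma(h+ik)|^2/\Gamma(2h)$, so $\nu$ has a positive density with exponential tails. Its total mass is $\int C^{-2}=1$.

\paragraph{Detecting the jumps.}
Fix $0<\delta<1$. Set $\ell=|\lambda|^{-2\delta}$ and $\mu=\lambda^2\ell$, so that $\ell\to\infty$ and $\mu\to0$. Let $\tilde\nu$ be the distribution of $k\,\psi(y)$, where $k$ is drawn from $\nu$ and $y$ is independent and uniform on $(0,1)$. It has exponential tails and no atoms. From \eqref{eq:Psi}, \eqref{eq:expansion} and dominated convergence,
\[
 \langle D_R^n\rangle_{\rm c}=\langle D_R^n\rangle^{(0)}_{\rm c}+\mu\Big[\int x^n\,\tilde\nu(\dd x)+o(1)\Big].
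\]
We expand a moment in cumulants and use \eqref{eq:zeroth}. The terms without a factor of $\mu$ sum to $O(\ell^{-n/2})$. Those with two or more such factors are $O(\mu^2)$, and those with one such factor times a zeroth-order cumulant are $O(\mu/\ell)$. For an even integer $n_0>2/\delta$, it follows that
\[
 \mu^{-1}\langle D_R^n\rangle\to\int x^n\,\tilde\nu(\dd x)\qquad\text{for all }n\ge n_0 .
\]
A measure with exponential tails is determined by its moments. The distribution of $D_R$, multiplied by $x^{n_0}/\mu$, thus converges weakly to $x^{n_0}\tilde\nu(\dd x)$. In particular,
\begin{equation}
 \mu^{-1}\Prob(|D_R|>\eta)\to\tilde\nu(|x|>\eta)\qquad\text{for every }\eta>0 .
 \label{eq:jumps}
\end{equation}

For the measurements in \eqref{eq:block}, we ask whether $|D_R|>\eta$ and whether $|D_L|>\eta$. For any $0<\eta'<\eta$, their disagreement probability obeys
\[
 \varepsilon\le\Prob\big(|D_L+D_R|>\eta'\big)+\Prob\big(\eta-\eta'\le|D_R|\le\eta+\eta'\big).
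\]
The first term is $o(\mu)$ by \eqref{eq:zeroth} with $n=n_0$. By \eqref{eq:jumps}, the second term divided by $\mu$ has a limit that vanishes as $\eta'\to0$. Hence $\varepsilon=o(\mu)$ and $H_2(\varepsilon)=o(\mu\log\mu^{-1})$.

Finally we take $d=\sqrt\ell$, so that $d=o(\ell)$ and $e^{-2\Delta d}=o(\mu)$. Since $\log\mu^{-1}=(1-\delta)\log\lambda^{-2}$, \eqref{eq:block} gives
\[
 \liminf_{\lambda\to0}\ \frac{\ceff}{\lambda^2\log\lambda^{-2}}\ \ge\ 6\,(1-\delta)\;\tilde\nu(|x|>\eta).
\]
Letting $\eta\to0$ and $\delta\to0$ proves \eqref{eq:weak}.

\end{document}
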